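\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm,enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\ba}{{\bf a}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\FF}{{\mathcal F}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\sB}{{\mathsf B}}
\newcommand{\sK}{{\mathsf K}}
\newcommand{\sQ}{{\mathsf Q}}
\newcommand{\sT}{{\mathsf T}}
\newcommand{\sZ}{{\mathsf Z}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\begin{center}
{\Large \bf One local boundary measurement determines\\[2mm] a non autonomous magnetic Schr\"odinger equation}
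\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study the recovery of a time dependent magnetic Hamiltonian from one solution of the Schr\"odinger equation. For an arbitrary open part $\Gamma$ of the boundary, we construct a smooth Dirichlet input, vanishing outside $\Gamma$, whose Neumann response on $\Gamma$ over any time interval determines the manifold, the metric, and the magnetic and electric potentials during that interval, up to gauge. The initial state is unknown and no geometric condition is imposed. The coefficients are of Gevrey class $s<2$ in time, and also in space if the metric moves. The Gevrey regularity of the input is optimal.
\end{abstract}

\section{Introduction}

\subsection{Statement of the problem}

Let $T>0$, $I:=(0,T)$, and let $M$ be a compact connected smooth manifold of dimension $n\geq2$ with nonempty boundary. Smooth positive densities $\mu$ on $M$ and $dS$ on $\partial M$ define the scalar products $\langle\cdot,\cdot\rangle$ of $L^2(M)$ and $(\cdot,\cdot)$ of $L^2(\partial M)$. Take a Riemannian metric $g(t)$, a real $1$-form $\ba(t)$ and a real function $V(t)$, all smooth on $I\times M$. The Hamiltonian $H(t)$ and the Neumann trace $N(t)$ are defined by
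\begin{equation}\label{form}
\int_M\Big(g^{-1}\big(i\,du+u\ba,\overline{i\,dv+v\ba}\big)+Vu\bar v\Big)d\mu=\langle H(t)u,v\rangle+(N(t)u,v),
\end{equation}
for $u\in H^2(M)$ and $v\in H^1(M)$. In a Euclidean domain, $H=(i\nabla+\ba)^2+V$ and $N=\partial_\nu-i\ba\cdot\nu$. We call $(M,\mu,g,\ba,V)$ a \emph{system} and consider
\begin{equation}\label{eq}
\left\{\begin{array}{ll}Pu:=-iu'+H(t)u=0&\text{in } I\times M,\\ u=f&\text{on } I\times\partial M,\end{array}\right.
\end{equation}
where $u'=\partial_tu$. There is no initial condition in \eqref{eq}: the observer neither prepares nor knows the state inside $M$.

Suppose that only a small open set $\Gamma\subset\partial M$ is accessible. We ask whether one input $f$, chosen in advance and vanishing outside $\Gamma$, can be such that the single response $Nu|_{I\times\Gamma}$ determines the whole time dependent system.

\subsection{Existing papers}

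Our starting point is the work of M. Cristofol and E. Soccorsi \cite{CS}. For a magnetic potential $\chi(t)\ba(x)$ with known $\chi$ and divergence free $\ba$, they recover $\ba$ with Lipschitz stability from $n$ solutions. Their proof follows the method of Bukhgeim and Klibanov \cite{BK}, which L. Baudouin and J.-P. Puel \cite{BP} had applied to the electric potential. The method was later extended to the full static electromagnetic potential \cite{HKSY} and to a static leading coefficient \cite{LP}. These results require nondegenerate initial states to be prepared throughout the domain, and their unknowns depend on $x$ only. Moreover $\Gamma$ has to satisfy a geometric condition, which is traded in \cite{BC} for the knowledge of the potential near the boundary.

General time dependent electromagnetic potentials have been determined from the Dirichlet-to-Neumann map, that is, from infinitely many measurements. See \cite{E2,KS} for Euclidean domains and \cite{KT} for simple manifolds. An arbitrary $\Gamma$ is allowed in \cite{KLV}, provided the potentials are known near the whole boundary. For the wave equation, the boundary control method \cite{Be,BeK,KKL}, which rests on Tataru's unique continuation theorem \cite{Ta}, needs no geometric condition. G. Eskin \cite{E1} extended it to coefficients analytic in time. Uniqueness from one boundary patch in the stationary anisotropic Calder\'on problem is the subject of the recent preprint \cite{OA}, which is not used here. These works also need infinitely many measurements.

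A third approach encodes countably many experiments in one input. For static coefficients this was done for waves in \cite{HLO} and for diffusion equations in \cite{HLYZ,KLLY}. See also \cite{LW}, and \cite{ZDJ}, where the initial state is unknown. The closest result to ours is that of A. Feizmohammadi and Y. Kian \cite{FK}. They determine a time dependent scalar potential in the Euclidean wave equation from one source that surrounds a strictly convex domain, the wave being recorded in an open set of space-time. Their proof goes through the light ray transform, and they leave boundary measurements and curved geometries open. We know of no earlier result that determines a general time dependent coefficient of the Schr\"odinger equation from finitely many boundary measurements.

Finally, S. Filippas, C. Laurent and M. L\'eautaud \cite{FLL} proved unique continuation from any open set for Schr\"odinger operators with a static metric and lower order terms of Gevrey class $2$ in time. Their theorem suggested our regularity assumption. We need finer information, and we need it for moving metrics, so we give an independent argument.

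\subsection{Main results}

For $s>1$ and a Banach space $X$, let $G^s(I;X)$ consist of the smooth functions $y:I\to X$ with $\|\partial_t^my\|\leq C^{m+1}m!^s$ on each compact subinterval. A system is \emph{of class $s$} if it is of one of the following types.
\begin{enumerate}[(A)]
\item The metric does not depend on $t$, and $\ba,V\in G^s(I;C^1(M))$.
\item $M$ has an atlas of Gevrey class $s$, in which $\mu,g,\ba,V$ are of Gevrey class $s$ in $(t,x)$, up to the boundary.
\end{enumerate}
Fix an $(n-1)$-manifold $\Sigma$ with a density $dS$, and a nonempty open set $\Gamma\Subset\Sigma$. We compare two systems, indexed by $j=1,2$, whose boundaries both contain $\Sigma$ as an open subset. For type (B), the two atlases are assumed compatible on $\Sigma$. Functions that vanish outside $\Gamma$ are extended by zero to $\partial M_j$.

\begin{theorem}\label{main}
Let $1<\sigma\leq2$. There is a function $f$, vanishing outside $\R\times\Gamma$ and belonging to $G^\sigma(\R;C^m(\Sigma))$ for every $m$, with the following property.

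Let $T>0$ and $1<s<\sigma$. Take two systems of class $s$ and of the same type, and let $u_j\in L^2(I\times M_j)$ be any solutions of the corresponding problems \eqref{eq}. Assume that
\begin{equation}\label{data}
N_1u_1=N_2u_2\quad\text{on } I\times\Gamma.
\end{equation}
Then there are a smooth family of diffeomorphisms $\Psi_t:M_1\to M_2$, $t\in I$, and a smooth nonvanishing function $\Theta$ on $I\times M_1$, with $\Psi_t={\rm id}$ and $\Theta=1$ on $\Gamma$, such that $W(t)\phi:=(\Theta(t)\phi)\circ\Psi_t^{-1}$ is unitary from $L^2(M_1)$ onto $L^2(M_2)$ and
$$\Psi_t^*g_2(t)=g_1(t),\qquad P_2W=WP_1 .$$
For systems of type {\rm(A)}, $\Psi_t$ does not depend on $t$.
\end{theorem}

The input is given explicitly by \eqref{input}. A transformation $W$ as above preserves the Dirichlet and Neumann data on $\Gamma$, so the conclusion cannot be strengthened. In the Euclidean case it reads as follows.

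\begin{corollary}\label{cor}
Let $\Omega\subset\R^n$ be a smooth bounded connected domain and let $\Gamma\subset\partial\Omega$ be open and nonempty. Let $H_j=(i\nabla+\ba_j)^2+V_j$, $j=1,2$, be of type {\rm(A)} and of class $s<2$, and take the input $f$ with $\sigma=2$. Then \eqref{data} implies that the magnetic and electric fields agree:
$$d\ba_1=d\ba_2,\qquad \ba_1'+\nabla V_1=\ba_2'+\nabla V_2\quad\text{in } I\times\Omega.$$
If in addition $\nabla\cdot\ba_1=\nabla\cdot\ba_2$ in $I\times\Omega$ and $\ba_1\cdot\nu=\ba_2\cdot\nu$ on $I\times\Gamma$, then $\ba_1=\ba_2$ and $V_1=V_2$.
\end{corollary}

The condition $s<\sigma$ is necessary, however the input is designed.

\begin{proposition}\label{sharp}
Let $\Omega$ be as above, $\sigma>1$, and let $f\in G^\sigma(\R;C^m(\partial\Omega))$ for every $m$. There are smooth real potentials $\ba,V\in G^\sigma(I;C^1(\overline\Omega))$, compactly supported in $I\times\Omega$ and with $d\ba\not\equiv0$, and a function $u$ that solves \eqref{eq} both for $H=-\Delta$ and for $H=(i\nabla+\ba)^2+V$. The same holds with $C^\infty$ in place of $G^\sigma$.
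\end{proposition}

We add a few comments.
\begin{enumerate}
\item Compared with \cite{CS}, we use one solution, its initial state is arbitrary (zero, for instance), $\Gamma$ is arbitrary, and no structure is imposed on the dependence on $(t,x)$. On the other hand we assume more regularity and we prove no stability estimate, so the inequality of \cite{CS} is not a special case of our result.
\item The data depend on $n$ variables and the unknowns on $n+1$. Uniqueness is possible only because the input is rougher in time than the coefficients. For $1<s<2$, an input of class $G^\sigma$ that identifies all systems of type (A) and class $s$ exists if and only if $\sigma>s$. No smooth input identifies all smooth potentials. We do not know whether rougher inputs can handle classes $s\geq2$.
\item Type (B) covers moving walls. Let $\Omega(t)=F_t(\Omega)$, where $\partial\Omega$ and $F$ are of Gevrey class $s$ and $F_t={\rm id}$ near $\overline\Gamma$. The substitution $u\mapsto|\det dF_t|^{1/2}u\circ F_t$ turns an equation in $\Omega(t)$ with potentials of that class into one of type (B). So one measurement on a fixed piece of the wall determines the motion of the rest.
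\item The input is a sum of pulses of large \emph{negative} energy $-\lambda$. At such energies, the initial state and the coupling between different pulses contribute $O(e^{-c\lambda^{1/s}})$ to the response. The echo from depth $r$ is expected to have size $e^{-2r\sqrt\lambda}$, which is much larger when $s<2$. For static equations on a half-line, this relation between depth and decay is the local Borg--Marchenko theorem of B. Simon \cite{Si}.
\end{enumerate}

\subsection{Contents}

In Section \ref{s2} we extend solutions, up to very small errors, to complex times close to the real axis. In Section \ref{s3} we prove a Carleman estimate for these extensions which needs no pseudo-convexity. We deduce that their decay rate on an open set gives exactly the distance from this set to the support of the state. Section \ref{s4} treats the inverse problem. We first show that the single measurement yields a unitary equivalence of the two evolutions, and then that this equivalence is a change of gauge.

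\section{Non autonomous Schr\"odinger equations in complex time}\label{s2}

\subsection{Notations}

In Sections \ref{s2} and \ref{s3} we fix a system of class $s\in(1,2)$, an open interval $J\Subset I$, and a real $\chi\in G^s_c(I)$ equal to $1$ near $\bar J$. The subscript $c$ means compact support. After shrinking $I$, all bounds on the coefficients are uniform on $I$. We write $M^\circ$ for the interior of $M$, $\HH_0:=L^2(M)$ and $\HH_2:=H^2(M)\cap H_0^1(M)$. Note that $H\in G^s(I;\cB(H^2,\HH_0))$ and $N\in G^s(I;\cB(H^2,H^{1/2}(\partial M)))$. Gevrey bounds are stable under products and under inversion of operators, with uniform constants. We put $\hat y(E):=\int e^{iEt}y(t)dt$, so that $\|\hat y(E)\|\leq Ce^{-c|E|^{1/s}}$ for $y\in G_c^s$.

By \eqref{form}, sufficiently regular functions satisfy
\begin{equation}\label{green}
\langle Pu,v\rangle-\langle u,Pv\rangle=-i\frac d{dt}\langle u,v\rangle-(Nu,v)+(u,Nv).
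\end{equation}
Accordingly, $u\in L^2(I\times M)$ is a solution of \eqref{eq} if there is a distribution $Nu$ on $I$, valued in $H^{-3/2}(\partial M)$, such that
\begin{equation}\label{weak}
\int\langle u,Pv\rangle dt+\int(f,Nv)dt=\int(Nu,v)dt,\qquad v\in C_c^\infty(I;H^2(M)).
\end{equation}

The operators $H(t)$ are self-adjoint on the fixed domain $\HH_2$. By Kato's theory \cite[Chap.~5]{Pa} they generate a unitary propagator $U(t,t_0)$, and initial data in $\HH_2$ with sources in $C^1(I;\HH_0)$ give solutions in $C(I;\HH_2)\cap C^1(I;\HH_0)$, with the corresponding estimates. Testing \eqref{weak} against such solutions shows that the solutions of \eqref{eq} with $f=0$ are exactly the functions $U(\cdot,t_0)\phi$, $\phi\in\HH_0$. They form a Hilbert space $\cS$ with norm $\|u\|:=\|u(t)\|_{\HH_0}$.

For $\theta\in C_c^2(I;H^{3/2}(\partial M))$, let $u^+[\theta]$ and $u^-[\theta]$ be the solutions with boundary value $\theta$ which vanish before and after $\supp\theta$, respectively. Lifting $\theta$, we see that they belong to $C(I;H^2)\cap C^1(I;\HH_0)$ and that
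\begin{equation}\label{upm}
\|u^\pm[\theta](t)\|_{H^2}\leq C\max_{m\leq2}\ \sup_{\pm(t-t')\geq0}\|\partial_t^m\theta(t')\|_{H^{3/2}}.
\end{equation}

A quantity depending on a small parameter $h>0$ is \emph{negligible} if it is $O(e^{-A/h})$ for every $A$. Since $s<2$, this is the case for $e^{C/h-ch^{-2/s}}$. We use the two constants theorem in the following form. A family of Banach valued holomorphic functions on a plane domain, bounded by $e^{C/h}$ and negligible on an open subset, is negligible on compact subsets. If instead it is continuous up to a boundary segment and negligible there, the same conclusion holds, locally up to that segment.

\subsection{Solutions at negative energies}

The next lemma is an optimally truncated adiabatic expansion, in the spirit of \cite{Ne}. It holds, as does Lemma \ref{neg}, for every $\chi\in G_c^s(I)$.

\begin{lemma}\label{wkb}
Let $\|F\|_{\HH_0}+\|\psi\|_{H^{3/2}(\partial M)}\leq1$. For $|\im\lambda|\leq1$ and $\re\lambda$ large, there is $b_\lambda\in C^\infty(I;H^2)$, supported in $\supp\chi$ and equal to $\chi\psi$ on the boundary, such that
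$$\|\partial_t^mb_\lambda\|_{H^2}\leq C^{m+1}m!^s|\lambda|,\qquad\|(P+\lambda)b_\lambda-\chi F\|_{C^1(I;\HH_0)}\leq Ce^{-c|\lambda|^{1/s}}.$$
\end{lemma}

\begin{proof}
After subtracting a lift of $\chi\psi$, we have to solve $(P+\lambda)b=F_0$ approximately in $\HH_2$. Here $F_0$ is supported in $\supp\chi$ and $\|\partial_t^mF_0\|\leq KB^mm!^s$ with $K=C|\lambda|$. Equip $\HH_2$ with the norm $\|v\|_{H^2}+|\lambda|\|v\|$. Then $H(t)+\lambda:\HH_2\to\HH_0$ is uniformly invertible and uniformly Gevrey, so its inverse $R(t)$ satisfies
$$\|\partial_t^mR\|_{\cB(\HH_0,H^2)}+|\lambda|\,\|\partial_t^mR\|_{\cB(\HH_0)}\leq C_1^{m+1}m!^s.$$
We may assume $B\geq2C_1$. Put $F_{l+1}:=i\partial_t(RF_l)$. By induction, Leibniz' rule and the inequality $\binom{m+1}{j}j!^s(m+1+l-j)!^s\leq(m+1+l)!^s$ give
$$\|\partial_t^mF_l\|\leq K(2C_1/|\lambda|)^lB^{m+l}(m+l)!^s\leq K(2^sB)^mm!^s\,(C_2l^s/|\lambda|)^l.$$
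The last factor is at most $2^{-l}$ for $l\leq L:=\lfloor(|\lambda|/2C_2)^{1/s}\rfloor$. The function $b:=\sum_{l<L}RF_l$ satisfies $(P+\lambda)b=F_0-F_L$, and both estimates follow.
\end{proof}

Let $\FF(X)$ be the space of $X$-valued distributions $y$, compactly supported in $I$, such that
\begin{equation}\label{F}
\|\hat y(E)\|\leq K(1+|E|)^pe^{-cE_-^{1/s}},\qquad E\in\R,\quad E_-:=\max(-E,0),
\end{equation}
for some $K,c>0$ and some integer $p\geq0$. This space contains $G_c^s(I;X)$. It is stable under $\partial_t$ and under multiplication by operator valued $G^s$ functions, because $(E+E')_-^{1/s}\leq|E|^{1/s}+(E'_-)^{1/s}$.

\begin{lemma}\label{neg}
If $u\in\cS$, then $\chi u\in\FF(\HH_2)$, with $p=2$, $K\leq C\|u\|$ and $c$ independent of $u$.
\end{lemma}

\begin{proof}
We have $P(e^{i\lambda t}b_\lambda)=e^{i\lambda t}(P+\lambda)b_\lambda$. Taking $\psi=0$ and $v=e^{i\lambda t}b_\lambda$ in \eqref{weak}, we get $\|\widehat{\chi u}(-\lambda)\|_{\HH_0}\leq Ce^{-c\lambda^{1/s}}\|u\|$ for $\lambda>0$. Next, let $R=(H+\lambda_0)^{-1}$ for a fixed large $\lambda_0$. Then $u=\partial_t(iRu)+(\lambda_0R-iR')u$. Inserting this identity into itself gives $u=\sum_{l\leq2}\partial_t^lu_{l}$, where $u_{l}$ is bounded by $C\|u\|$ in $H^4\cap H_0^1$. Thus $\|\widehat{\chi u}(E)\|_{H^4}\leq C(1+|E|)^2\|u\|$, and we conclude by interpolation.
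\end{proof}

In particular $\chi Nu\in\FF(H^{1/2}(\partial M))$. This trace agrees with the one in \eqref{weak}, by density of initial data in $\HH_2$.

\subsection{Extension to complex times}

Fix $\rho\in G^s(\R;[0,1])$, equal to $0$ on $(-\infty,-2]$ and to $1$ on $[-1,\infty)$. For $y\in\FF(X)$ and $t$ in the lower half-plane $\C_-$, set
$$y^h(t):=\frac1{2\pi}\int e^{-itE}\rho(h^2E)\hat y(E)dE=\int k_h(t-t')y(t')dt',\quad k_h(t):=\frac1{2\pi}\int e^{-itE}\rho(h^2E)dE.$$
This function is holomorphic and $(y')^h=\partial_ty^h$. A coefficient $B\in G^s(I;\cB(X,X_1))$ is first multiplied by a fixed $G^s_c(I)$ cutoff, equal to $1$ on the supports under consideration, and then extended in the same way. For bounded $\zeta\in\C$ we have $|e^{-ih\zeta E}|\leq e^{C\sqrt{|E|}}$ when $-2h^{-2}\leq E\leq0$. It follows that
\begin{equation}\label{Bh}
B^h(t_0+h\zeta)=B(t_0)+O(h),\qquad t_0\in\bar J,\quad \zeta\text{ bounded},\ \im\zeta\leq0.
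\end{equation}

\begin{lemma}\label{ext}
Let $y$ satisfy \eqref{F} with $K=1$, and let $t=t_0+h\zeta$, where $t_0\in\bar J$ and $\zeta$ lies in a compact subset of $\C_-$. The following statements hold uniformly in $y$, $t_0$ and $\zeta$.
\begin{enumerate}[(a)]
\item $y^h(t)=O(h^{-p-1})$.
\item $(By)^h(t)-B^h(t)y^h(t)$ is negligible.
\item If $y$ vanishes within a fixed distance of $t_0$, then $y^h(t)$ is negligible.
\item If $y$ is continuous, then $y^h$ is continuous on $\overline{\C_-}$ and $y^h-y$ is negligible on $\R$. In the strip $-Ch\leq\im t\leq0$, $y^h$ differs by $O(h)$ from the Poisson integral of $y$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (a), negative $E$ contribute $O(1)$ and positive $E$ contribute $O(h^{-p-1})$. The difference in (b) equals
$$\frac1{4\pi^2}\iint e^{-it(E+E')}\big[\rho(h^2(E+E'))-\rho(h^2E)\rho(h^2E')\big]\hat B(E)\hat y(E')\,dE\,dE'.$$
The bracket vanishes unless $E+E'\geq-4h^{-2}$ and $\min(E,E')\leq-h^{-2}/2$. In that region, $\|\hat B(E)\hat y(E')\|\leq C(1+|E+E'|)^pe^{-c|E|^{1/s}}e^{-ch^{-2/s}}$. So the integral is $O(e^{C/h-ch^{-2/s}})$.

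For (c), write $k_h(z)=(2\pi iz)^{-1}\int e^{-izE/h^2}\rho'(E)dE$. Since $\rho'\in G_c^s$, each derivative of $k_h$ is $O(e^{C/h-ch^{-2/s}})$ when $|\im z|\leq Ch$ and $|z|$ is bounded below. As $y$ has order at most $p+2$, (c) follows.

For (d), the difference between $y^h$ and the Poisson integral at a point $t'-i\delta$ is
$$\frac1{2\pi}\int_{E<0}e^{-it'E}\big(e^{\delta|E|}\rho(h^2E)-e^{-\delta|E|}\big)\hat y(E)dE.$$
It is continuous, it is $O(h)$ for $0\leq\delta\leq Ch$, and it is negligible for $\delta=0$.
\end{proof}

For $u\in\cS$ with $\|u\|\leq1$ and $t_0\in\bar J$, put
\begin{equation}\label{vh}
v_h(\zeta):=(\chi u)^h(t_0+h\zeta).
\end{equation}
On compact subsets of $\C_-$ this function is holomorphic and $O(h^{-3})$ in $\HH_2$. Since $P(\chi u)=-i\chi'u$ vanishes near $\bar J$, Lemma \ref{ext} shows that
\begin{equation}\label{ceq}
-ih^{-1}\partial_\zeta v_h+H^h(t_0+h\zeta)v_h\quad\text{is negligible in }\HH_0,
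\end{equation}
uniformly in $u$ and $t_0$. The operator $H^h$ is associated with the form obtained by extending the coefficients of \eqref{form}. By \eqref{Bh}, they differ from their values at $t_0$ by $O(h)$ in $C^1(M)$.

\subsection{Exponential order}

We recall the theorem of Ahlfors and Heins \cite{AH}. If $G\not\equiv0$ is bounded and holomorphic in $\Pi:=\{\im w>1\}$, there is $a_0\geq0$ such that $|G(w)|\leq e^{-a_0(\im w-1)}\sup|G|$ in $\Pi$, and $b^{-1}\log|G(ib)|\to-a_0$ as $b\to\infty$ outside a set of finite logarithmic measure.

\begin{lemma}\label{ah}
Let $F\in C^1(\Pi)$ satisfy $|F(w)|\leq K|w|^p$ and $|\bar\partial F(w)|\leq Ke^{-c|w|^{2/s}}$. Let $a\geq0$, and assume that $\limsup b^{-1}\log|F(ib)|\leq-a$ as $b\to\infty$ in some set of infinite logarithmic measure. Then $|F(w)|\leq CK|w|^pe^{-a\im w}$ in $\Pi$, where $C$ depends only on $a,c,s$.
\end{lemma}

\begin{proof}
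The function
$$F_1(w):=\frac1\pi\iint_\Pi\frac{e^{ia(w-w')}\,\bar\partial F(w')}{w-w'}\,d\re w'\,d\im w'$$
satisfies $\bar\partial F_1=\bar\partial F$, and $|F_1|\leq CKe^{-a\im w}$ because $2/s>1$. Hence $G:=w^{-p}(F-F_1)$ is holomorphic and bounded by $CK$. Unless $G=0$, the assumption forces $a_0\geq a$.
\end{proof}

Define the \emph{order} of $y\in\FF(X)$ at $t_0\in J$ by
$$\ord y:=\liminf_{h\to0}\big(-h\log\|y^h(t_0-ih)\|\big)\in[0,\infty].$$
By Lemma \ref{ext}, it depends only on the germ of $y$ at $t_0$, and $\ord(By)\geq\ord y$.

\begin{lemma}\label{order}
Let $y$ satisfy \eqref{F} and let $0\leq a<\infty$. If $\ord\ell(y)\geq a$ for all $\ell$ in a dense subset of the dual of $X$, then
$$\|y^h(t_0+h\zeta)\|\leq CKh^{-2p-2}e^{-a\im(1/\zeta)/h}$$
for small $h$ and for $\zeta$ in a compact subset of $\C_-$. The constant $C$ depends on $y$ only through $p$ and $c$.
\end{lemma}

\begin{proof}
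For $w\in\Pi$, let
$$F(w):=\ell\big(y^{1/|w|}(t_0+1/w)\big)=\frac1{2\pi}\int e^{-i(t_0+1/w)E}\rho(E/|w|^2)\,\ell(\hat y(E))\,dE.$$
We have $|e^{-iE/w}|\leq e^{-E/|w|^2}$ for $E\geq0$, and $|e^{-iE/w}|\leq e^{\sqrt{2|E|}}$ for $-2|w|^2\leq E\leq0$. Also, $\bar\partial$ acts on $\rho$ only. So Lemma \ref{ah} applies, with exponent $2p+2$ and constant $CK\|\ell\|$. The resulting bound extends to all $\ell$ by density. It remains to take $w=1/(h\zeta)$ and to note that $(y^{h|\zeta|}-y^h)(t_0+h\zeta)$ is $K$ times a negligible quantity.
\end{proof}

In particular, for $u\in\cS$ and $\omega\subset M$ open, the order of $\chi u|_\omega$ is the same in $L^2(\omega)$ and in $H^2(\omega)$.

\section{Carleman estimate and unique continuation}\label{s3}

In this section $\nabla$, the outer normal $\nu$ and the distance $d$ refer to $g(t_0)$, and $\Delta:={\rm div}_\mu\nabla$. On $\HH_2$, the traces $N(t)$ and $\partial_\nu$ differ by a positive factor which is Gevrey in $t$. By Lemma \ref{ext}(b), estimates on $(\chi Nu)^h$ therefore pass to $\partial_\nu v_h$.

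\subsection{Carleman estimate}

Let $D:=\{|\zeta+i|<1/2\}$, $\xi:=\zeta+i$ and $w:=1/\zeta$, so that $2/3\leq\im w\leq2$ on $D$. For a real $\beta\in C^\infty(M)$ put
$$L_h:=-\Delta-ih^{-1}\partial_\zeta,\qquad\Phi(\zeta,x):=\beta(x)\im w-\epsilon|\xi|^2.$$
The Gaussian factor with a small parameter $\epsilon$ is inspired by \cite{Ta}. In contrast with \cite[Assumption 3.1]{CS}, nothing is required of the Hessian of $\beta$. In this subsection, norms and scalar products are those of $L^2(D\times M)$.

\begin{proposition}\label{carl}
Given $\beta$ and $c_0>0$, there are $\epsilon,C>0$, independent of $t_0\in\bar J$, such that
$$\sum_{j=0}^2\tau^{3-2j}\|e^{\tau\Phi}\nabla^jv\|^2\leq C\Big(\|e^{\tau\Phi}L_hv\|^2+\tau^2\|e^{\tau\Phi}\partial_{\bar\zeta}v\|^2+\tau\int_{D\times\partial M}(\partial_\nu\beta)_+e^{2\tau\Phi}|\partial_\nu v|^2\Big)$$
whenever $0<h\leq1\leq A$, $\tau=A/h$, $v\in C_c^\infty(D;\HH_2)$, and $q:=|\nabla\beta|^2-\beta/A\geq c_0$ on $\supp v$.
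\end{proposition}

\begin{proof}
The constants below do not depend on $\epsilon\in(0,1]$. Put $z:=e^{-i\tau w\beta-\tau\epsilon|\xi|^2}v$ and $\|z\|_m:=\sum_{j\leq m}\tau^{-j}\|\nabla^jz\|$. This conjugation turns $\tau^{-1}\partial_{\bar\zeta}$ into $\sK:=\tau^{-1}\partial_{\bar\zeta}+\epsilon\xi$, and $\tau^{-2}L_h$ into $\sT:=\sQ-iA^{-1}\sZ$, where
$$\sQ:=-\tau^{-2}\Delta+w\sB+w^2q,\qquad\sB:=-i\tau^{-1}(2\nabla\beta\cdot\nabla+\Delta\beta),\qquad\sZ:=\tau^{-1}\partial_\zeta+\epsilon\bar\xi.$$
The operator $\sB$ is symmetric. With stars denoting formal adjoints,
\begin{equation}\label{comm}
[\sK,\sK^*]=[\sZ,\sZ^*]=2\epsilon/\tau,\qquad[\sZ,\sK^*]=[\sZ,\sQ^*]=0.
\end{equation}
We have to prove that $\|z\|_2\leq C\mathcal E$, where
$$\mathcal E^2:=\tau\|\sT z\|^2+\tau\|\sK z\|^2+\tau^{-2}\int_{D\times\partial M}(\partial_\nu\beta)_+|\partial_\nu z|^2.$$
By \eqref{comm}, the identity $\sZ=2\epsilon\bar\xi-\sK^*$ and the elliptic estimate for the Dirichlet problem,
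\begin{equation}\label{c1}
\sqrt\tau\|\sK^*z\|\leq\mathcal E+\sqrt{2\epsilon}\|z\|,\qquad\|z\|_2\leq C(\|\sQ z\|+\|z\|)\leq C(\mathcal E+\|z\|).
\end{equation}

Next, \eqref{comm} gives $\|\sT^*z\|^2-\|\sT z\|^2=\|\sQ^*z\|^2-\|\sQ z\|^2+2\epsilon A^{-2}\tau^{-1}\|z\|^2$. Only cross terms survive in $\|\sQ^*z\|^2-\|\sQ z\|^2$. Those containing $q$ are $O(\tau^{-1}\|z\|_1^2)$ after one integration by parts. The remaining one is
$$4\tau^{-3}\re\big\langle(\im w)\Delta z,(2\nabla\beta\cdot\nabla+\Delta\beta)z\big\rangle=4\tau^{-3}\int_{D\times\partial M}(\im w)\,\partial_\nu\beta\,|\partial_\nu z|^2+O(\tau^{-1}\|z\|_1^2),$$
by Rellich's identity, the boundary measure being induced by $\mu$ and $g(t_0)$. Hence
\begin{equation}\label{c2}
\sqrt\tau\|\sT^*z\|\leq C(\mathcal E+\|z\|).
\end{equation}

Finally, $[\sT,\sK^*]=\tau^{-1}\partial_\zeta\sQ=-\tau^{-1}w^2(\sB+2wq)$. We apply this to $z$ and take the scalar product with $\bar\zeta^2z$:
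$$-\langle(\sB+2wq)z,z\rangle=\tau\langle\sK^*z,\sT^*(\bar\zeta^2z)\rangle-\tau\langle\sT z,\sK(\bar\zeta^2z)\rangle.$$
The imaginary part of the left side has modulus at least $c_0\|z\|^2$. The commutators of $\sT^*$ and $\sK$ with $\bar\zeta^2$ are $O(\tau^{-1})$. So \eqref{c1} and \eqref{c2} yield
$$c_0\|z\|^2\leq C(\mathcal E+\sqrt\epsilon\|z\|)(\mathcal E+\|z\|).$$
For small $\epsilon$ this gives $\|z\|\leq C\mathcal E$, and \eqref{c1} completes the proof.
\end{proof}

By \eqref{ceq}, the function \eqref{vh} satisfies $|L_hv_h|\leq C(|v_h|+|\nabla v_h|+h|\nabla^2v_h|)$, up to a term negligible in $L^2$. Fix $A$, and let $\kappa\in C_c^\infty(D\times M)$ be supported in $\{q\geq c_0\}$. We apply the proposition to $\kappa v_h$. The perturbation is absorbed for small $h$, because $h^2=o(\tau^{-1})$. Up to a negligible term, we obtain
\begin{multline}\label{loc}
\sum_{j\leq2}\|e^{\tau\Phi}\nabla^j(\kappa v_h)\|\leq C_Ah^{-2}\Big(\big\|e^{\tau\Phi}(|v_h|+|\nabla v_h|)\big\|_{L^2(\supp d\kappa)}\\+\|e^{\tau\Phi}\kappa\,\partial_\nu v_h\|_{L^2(D\times\{\partial_\nu\beta>0\})}\Big).
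\end{multline}

\subsection{Propagation of smallness}

Let $Y$ be the closure of $C_c^\infty(\Gamma)$ in $H^{3/2}(\partial M)$, and let $Y'\supset L^2(\Gamma)$ be its antidual.

\begin{proposition}\label{small}
Let $u\in\cS$, $\|u\|\leq1$, and $t_0\in\bar J$ both depend on $h$. If $(\chi Nu)^h(t_0+h\zeta)$ is negligible in $L^2(D;Y')$, then $(\chi u)^h(t_0-ih)$ is negligible in $\HH_2$.
\end{proposition}

\begin{proof}
Take a nonempty open set $\Gamma'\Subset\Gamma$. Interpolating with the bound $O(h^{-3})$ in $H^{1/2}(\partial M)$, we see that $\partial_\nu v_h$ is negligible in $L^2(D\times\Gamma')$. Choose a smooth $\beta_0\geq0$ on $M$, without critical points and vanishing on $\partial M\setminus\Gamma'$. This is the weight of \cite{FI}: one enlarges $M$ across $\Gamma'$ and moves the critical points of a Morse function into the added part. Then $\partial_\nu\beta_0\leq0$ outside $\Gamma'$.

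Let $c_*$ be the infimum of the numbers $c$ such that $v_h$ is negligible in $H^2(\{\beta_0>c\})$, locally uniformly in $D$. Clearly $c_*\leq\max\beta_0$, and we must show that $c_*<0$. Suppose not. We use \eqref{loc} with $\beta=\beta_0-c_*$, with $A$ large, and with $\kappa=\kappa(\zeta)$ equal to $1$ for $|\xi|\leq1/4$. Note that $\epsilon$ does not depend on $A$.

The boundary term and the contribution of $\{\beta>\epsilon/64\}$ are negligible. On the rest of $\supp d\kappa$ we have $\Phi\leq-\epsilon/32$. On the other hand, $\Phi\geq-\epsilon/64$ where $|\xi|<1/16$ and $\beta>-\epsilon/256$. On this set the $L^2$ norms of $\nabla^jv_h$, $j\leq2$, are therefore $O(h^{-5}e^{-A\epsilon/(64h)})$ for every large $A$. By the two constants theorem, $v_h$ is negligible in $H^2(\{\beta_0>c_*-\epsilon/256\})$, locally uniformly in $D$. This contradicts the definition of $c_*$.
\end{proof}

\subsection{Distance to the support}

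The next result replaces finite speed of propagation and Tataru's theorem. It is an analogue of Varadhan's formula \cite{Va}, with no positivity assumption on the state.

\begin{theorem}\label{var}
Let $u\in\cS$, $t_0\in J$ and $S:=\supp u(t_0)$. For all nonempty open sets $\omega\subset M$ and $\gamma\subset\partial M$,
$$\ord(\chi u|_\omega)=\tfrac14d(\omega,S)^2,\qquad\ord(\chi Nu|_\gamma)=\tfrac14d(\gamma,S)^2,$$
the orders being taken in $L^2(\omega)$ and $L^2(\gamma)$.
\end{theorem}

\begin{proof}
\emph{Step 1: lower bounds.} We use the Davies--Gaffney argument \cite{Da}. Assume first that $u(t_0)\in C_c^\infty(M^\circ)$, so that $u\in C(I;\HH_2)\cap C^1(I;\HH_0)$. By Lemma \ref{ext}(d), the expression in \eqref{ceq} is bounded and continuous on the closed lower half-disc of radius $2$, and negligible on its diameter. Hence it is negligible on the segment $[0,-i]$. In other words, $v(\delta):=(\chi u)^h(t_0-i\delta)$ solves $\partial_\delta v+H^hv=0$ on $[0,h]$ with $v(0)=u(t_0)$, up to negligible errors.

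For $r>0$ put $\phi:=rd(\cdot,S)/(2h)$ and $z:=e^\phi v$. Since $|\nabla\phi|\leq r/(2h)$, \eqref{form} and \eqref{Bh} give
$$\re\langle H^hv,e^{2\phi}v\rangle\geq\frac12\|\nabla z\|^2-\Big(\frac{r^2}{4h^2}+\frac Ch\Big)\|z\|^2.$$
By Gronwall's lemma, $\|z(h)\|\leq Ce^{r^2/(4h)}$. So $\ord(\chi u|_\omega)\geq r^2/4$ if $d(\omega,S)\geq r$. Lemma \ref{order} improves this to
$$\|(\chi u)^h(t_0-ih)\|_{H^2(\omega)}\leq Ch^{-6}e^{-r^2/(4h)}\|u\|,$$
with $C$ independent of $u$. By density, this holds for every $u\in\cS$ with $d(\omega,S)>r$, which proves the first lower bound. The second follows from the trace theorem, on taking for $\omega$ small neighborhoods of $\bar\gamma$.

\emph{Step 2: a touching principle.} Let $\alpha(x)\in[0,\infty]$ be the supremum of $\ord(\chi u|_{\omega'})$ over the open neighborhoods $\omega'$ of $x\in M$. This function is lower semicontinuous. Let $a\leq\ord(\chi Nu|_\gamma)$ be finite and nonnegative. We claim:

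\smallskip
$(*)$ \emph{Let $x_*\in M^\circ$, or let $x_*\in\gamma$ with $\alpha(x_*)<a$. If $\beta$ is smooth, $\beta\leq\alpha$ near $x_*$ and $\beta(x_*)=\alpha(x_*)$, then $|\nabla\beta(x_*)|^2\leq\beta(x_*)$.}
\smallskip

Suppose the contrary. Subtracting a quadratic term, we may assume that $\beta<\alpha$ in a punctured neighborhood of $x_*$. We use \eqref{loc} with $A=1$ and $\kappa=\kappa_1(\zeta)\kappa_2(x)$. Here $\kappa_1=1$ for $|\xi|\leq1/4$, and $\kappa_2$ has small support and equals $1$ near $x_*$.

If $\alpha\geq\beta+\delta$ on a compact set $Z$, with $\delta\geq0$, then Lemma \ref{order} and a finite covering of $Z$ show that
$$\big\|e^{\beta\im w/h}(|v_h|+|\nabla v_h|)\big\|_{L^2(Z)}\leq C_\eta e^{(\eta-\delta)\im w/h},\qquad\zeta\in D,$$
for every $\eta>0$. On $\supp d\kappa_2$ we can take $\delta>0$. On $\supp d\kappa_1\times\supp\kappa_2$ we take $\delta=0$ and gain the factor $e^{-\epsilon/(16h)}$. The boundary term occurs only if $x_*\in\gamma$. It is then exponentially small by Lemma \ref{order}, since $\beta<a$ on $\supp\kappa_2$. Thus the right side of \eqref{loc} is $O(e^{-c/h})$ for some $c>0$. As $\Phi(-i,x_*)=\beta(x_*)$, the mean value inequality in $\zeta$ gives $\alpha(x_*)>\beta(x_*)$. This contradiction proves $(*)$.

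\emph{Step 3: upper bounds.} Let $\eta>0$, and let $B(x_0,R)\Subset M^\circ$ be a geodesic normal ball. Take a smooth function $k$ on $[0,R)$ with $k(r)=r$ for $r\leq R/2$, $k'\geq1$, and $k(r)\to\infty$ as $r\to R$. Unless $\alpha\equiv\infty$ on the ball, $2\sqrt{\alpha+\eta}+k(d(\cdot,x_0))$ attains a finite minimum $m$ at some point $x_*$. If $x_*\neq x_0$, then $\beta:=\frac14(m-k(d(\cdot,x_0)))^2-\eta$ touches $\alpha$ from below at $x_*$ and satisfies $|\nabla\beta|^2\geq\beta+\eta$, contrary to $(*)$. So $x_*=x_0$. Letting $\eta\to0$, we get
\begin{equation}\label{lip}
2\sqrt{\alpha(x_0)}\leq2\sqrt{\alpha(x)}+d(x,x_0)
\end{equation}
for $d(x,x_0)\leq R/2$. Chaining along paths in $M^\circ$, we get \eqref{lip} for all $x,x_0\in M^\circ$.

Moreover $\alpha\geq a$ on $\gamma$. Indeed, suppose that $\alpha(y)<a$ with $y\in\gamma$. Take coordinates centered at $y$ in which $M=\{x_n\geq0\}$, and minimize $\alpha+C_1|x|^2+C_2x_n$ over a small closed half-ball. For large $C_1$ and any $C_2>0$, the minimum $m$ is attained at a point $x_*$ off the spherical boundary, and $\alpha(x_*)<a$. For large $C_2$, the function $\beta:=m-C_1|x|^2-C_2x_n$ contradicts $(*)$.

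By Lemma \ref{ext}(d), $(\chi u)^h(t_0-ih)\to u(t_0)$ in $\HH_0$, so $\alpha=0$ on $S$. Also $S\cap M^\circ$ is dense in $S$. Hence \eqref{lip} gives $\alpha\leq d(\cdot,S)^2/4$ on $M^\circ$, and then on $M$ by lower semicontinuity. Since $\alpha\geq\ord(\chi u|_\omega)$ on $\omega$ and $\alpha\geq\ord(\chi Nu|_\gamma)$ on $\gamma$, the theorem follows.
\end{proof}

\section{The inverse problem}\label{s4}

\subsection{The input and its response}

Let $\mathcal D\subset C_c^\infty(\Gamma)$ be countable and dense in $L^2(\Gamma)$. Let $(t_m,\psi_m)_{m\geq1}$ be a sequence in which every element of $\mathbb Q\times\mathcal D$ occurs infinitely often. Choose $\lambda_m\geq1+\|\psi_m\|_{C^m}$ with $\lambda_{m+1}\geq10\lambda_m$, and $\rho_1\in C_c^\infty((1/2,5))$ equal to $1$ on $[1,4]$. The input is
\begin{equation}\label{input}
f(t,x):=\sum_{m\geq1}e^{-\lambda_m^{1/\sigma}}\,\psi_m(x)\,\frac1{2\pi}\int e^{i\lambda(t-t_m)}\rho_1(\lambda/\lambda_m)\,d\lambda.
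\end{equation}
It has the stated regularity, since $\|\partial_t^lf\|_{C^k}\leq C_k\sum_me^{-\lambda_m^{1/\sigma}}(5\lambda_m)^{l+2}\leq C_kC^ll!^\sigma$.

From now until the end of \S\ref{geo}, the assumptions of Theorem \ref{main} are in force, and $J$, $\chi$ are as in Section \ref{s2}. For $t\in I$ and $E\in\C$, define $\Lambda^\pm(t,E)\in\cB(Y,L^2(\Gamma))$ by
$$\Lambda^\pm(t,E)\psi:=e^{iEt}\big(N_1u_1^\pm[\theta]-N_2u_2^\pm[\theta]\big)(t)\big|_\Gamma,\qquad\theta(t'):=e^{-iEt'}\chi(t')\psi.$$
These operators are entire in $E$ and strongly continuous in $t$. By \eqref{upm}, they are $O((1+|E|)^2)$ for $\pm\im E\geq-1$.

\begin{proposition}\label{symb}
For every $a\geq0$ there is $C_a$ such that
$$\|\Lambda^\pm(t,k^2)\|\leq C_a|k|^4e^{-a\im k},\qquad t\in I,\quad\im k>1,\quad\pm\re k\geq0.$$
\end{proposition}

\begin{proof}
Fix $\psi\in C_c^\infty(\Gamma)$ of unit norm in $Y$. Let $b_{j,\lambda}$ be given by Lemma \ref{wkb} for the $j$-th system, with $F=0$, and put $n_\lambda:=(N_1b_{1,\lambda}-N_2b_{2,\lambda})|_\Gamma$. The function $u_j^\pm[e^{i\lambda t}\chi\psi]-e^{i\lambda t}b_{j,\lambda}$ has zero boundary value, zero initial (or final) value, and a small source. Therefore
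\begin{equation}\label{Ln}
\Lambda^\pm(t,-\lambda)\psi=n_\lambda(t)+O(e^{-c|\lambda|^{1/s}}),\qquad|\im\lambda|\leq1,\quad\re\lambda\to\infty.
\end{equation}

Now let $\lambda$ be real. We take $v=e^{i\lambda t}b_{j,\lambda}$ in \eqref{weak} and subtract the two identities. By \eqref{data},
\begin{equation}\label{one}
\int e^{-i\lambda t}(f,n_\lambda)\,dt=O(e^{-c\lambda^{1/s}}).
\end{equation}
With $q_l(t):=(\psi_l,n_\lambda(t))$, the left side equals
$$\sum_le^{-\lambda_l^{1/\sigma}}\frac1{2\pi}\int e^{-i\lambda't_l}\rho_1(\lambda'/\lambda_l)\,\hat q_l(\lambda'-\lambda)\,d\lambda',\qquad\text{where }|\hat q_l(E)|\leq C\lambda\lambda_le^{-c|E|^{1/s}}.$$
Let $\lambda\in[2\lambda_m,3\lambda_m]$. For $|\lambda'-\lambda|\leq\lambda_m$, the factor $\rho_1(\lambda'/\lambda_l)$ equals $1$ if $l=m$ and $0$ otherwise. So the sum is $e^{-\lambda_m^{1/\sigma}}e^{-i\lambda t_m}q_m(t_m)+O(e^{-c\lambda^{1/s}})$. Since $\sigma>s$, \eqref{Ln} and \eqref{one} give
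\begin{equation}\label{win}
(\Lambda^\pm(t_m,-\lambda)\psi,\psi_m)=O(e^{-c\lambda^{1/s}}),\qquad\lambda\in[2\lambda_m,3\lambda_m],\quad t_m\in I.
\end{equation}

Take $t\in\mathbb Q\cap I$, $\tilde\psi\in\mathcal D$, and a smooth $\rho_2$ equal to $0$ on $(-\infty,-1]$ and to $1$ on $[1,\infty)$. For $k\in\Pi$, put
$$F(k):=\rho_2(\im k^2)\,(\Lambda^+(t,k^2)\psi,\tilde\psi)+(1-\rho_2(\im k^2))\,(\Lambda^-(t,k^2)\psi,\tilde\psi).$$
Where $|\im k^2|\leq1$ we have $\re k^2<0$, so $(\Lambda^+-\Lambda^-)\psi=O(e^{-c|k|^{2/s}})$ there by \eqref{Ln}. Thus $F$ satisfies the bounds of Lemma \ref{ah} with $p=4$ and $K=C\|\tilde\psi\|_{L^2}$. By \eqref{win}, $F(ib)$ decays faster than any exponential on infinitely many of the intervals $[\sqrt{2\lambda_m},\sqrt{3\lambda_m}]$. Their union has infinite logarithmic measure. Lemma \ref{ah} therefore gives the required bound, with a constant independent of $t$, $\psi$ and $\tilde\psi$. We conclude by density and continuity.
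\end{proof}

\subsection{A unitary equivalence of the two evolutions}

For $t_0\in\bar J$ and $\zeta\in\C_-$, define
$$O_j(\zeta):\cS_j\to Y',\qquad O_j(\zeta)v:=(\chi N_jv)^h(t_0+h\zeta)|_\Gamma.$$
The next lemma plays the role of the Blagoveshchenskii identity in the boundary control method.

\begin{lemma}\label{gram}
The operator $O_1(\zeta')O_1(\zeta)^*-O_2(\zeta')O_2(\zeta)^*$ is negligible in $\cB(Y,Y')$, uniformly for $t_0\in\bar J$ and for $\zeta,\zeta'$ in a compact subset of $\C_-$.
\end{lemma}

\begin{proof}
Let $\|\psi\|_Y=1$ and $\theta(t):=\chi(t)\overline{k_h(t_0+h\zeta-t)}\,\psi$. Then $e_j:=u_j^+[\theta]-u_j^-[\theta]$ belongs to $\cS_j$, and it is $O(e^{C/h})$ in $C(I;H^2)$. By \eqref{green}, $\langle e_j,v\rangle=-i\int(\theta,N_jv)dt$ for $v\in\cS_j$. This means that $O_j(\zeta)^*\psi=ie_j$. So the operator in the statement maps $\psi$ to $iy^h(t_0+h\zeta')$, where $y:=\chi(N_1e_1-N_2e_2)|_\Gamma$. By Lemmas \ref{neg} and \ref{ext}(d) and the two constants theorem, it suffices to show that $y(t)$ is negligible for real $t$ with $|t-t_0|\leq Rh$, for every fixed $R$.

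For such $t$, the number $\xi:=\bar\zeta+(t_0-t)/h$ stays in a compact subset of the upper half-plane. By linearity, $y=y^+-y^-$ with
$$y^\pm(t)=\frac1{2\pi}\int e^{ih\xi E}\rho(h^2E)\,\Lambda^\pm(t,E)\psi\,dE.$$
The integral over $[-2h^{-2},-h^{-2}]$ is negligible by Proposition \ref{symb}. On $[-h^{-2},\infty)$ we have $\rho(h^2E)=1$, and we deform this half-line into the half-parabola $E=(r+i)^2/h^2$, $\pm r\geq0$. This is allowed by the polynomial bound on $\Lambda^\pm$. On the new contour, $|e^{ih\xi E}|\leq e^{(C-cr^2)/h}$ and $\|\Lambda^\pm\|\leq C_a|E|^2e^{-a/h}$ for every $a$. Hence $y^\pm(t)$ is negligible.
\end{proof}

We now pass from these approximate identities to an exact one.

\begin{proposition}\label{unit}
There is a unitary operator $W:\cS_1\to\cS_2$ such that $N_2Wu=N_1u$ on $J\times\Gamma$ for all $u\in\cS_1$.
\end{proposition}

\begin{proof}
Let $\mathcal R:=\{|\re\zeta|<2,\ -2<\im\zeta<-1/4\}$, and regard $O_j$ as an operator from $\cS_j$ into $L^2(\mathcal R;Y')$. By Lemma \ref{gram}, $O_1O_1^*-O_2O_2^*$ is negligible. Write the polar decompositions $O_j=(O_jO_j^*)^{1/2}Z_j$. Then $X:=Z_2^*Z_1$ is a contraction, and
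$$\|O_2X-O_1\|\leq\|(O_2O_2^*)^{1/2}-(O_1O_1^*)^{1/2}\|\leq\|O_2O_2^*-O_1O_1^*\|^{1/2}$$
is negligible.

Subdivide $\bar J$ by points $\tau_l$, with steps between $h/2$ and $h$. Let $X_l$ be the contraction associated with $t_0=\tau_l$, and let $(\varphi_l)$ be the piecewise linear partition of unity with these nodes. Given $u\in\cS_1$ with $\|u\|=1$, put
$$z_h(t):=\sum_l\varphi_l(t)\,(\chi X_lu)^h(t-ih),\qquad t\in J.$$
For $t\in[\tau_l,\tau_{l+1}]$, the disc $t+hD$ lies in both $\tau_l+h\mathcal R$ and $\tau_{l+1}+h\mathcal R$. So Proposition \ref{small} applies to $\frac12(X_l-X_{l+1})u$, and $(\chi(X_l-X_{l+1})u)^h(t-ih)$ is negligible. This is uniform in $l$ and $t$, as we may choose the worst case for each $h$. The terms of $z_h'$ which contain $\varphi_l'$ therefore have a negligible sum. Using \eqref{ceq} and Lemma \ref{ext}, we find that $\|z_h(t)\|\leq1+Ch$, and that
$$-iz_h'+H_2^h(t-ih)z_h\qquad\text{and}\qquad N_2^h(t-ih)z_h-(\chi N_1u)^h(t-ih)$$
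are negligible in $L^2(M_2)$ and in $Y'$, respectively.

Let $\varphi\in C_c^\infty(J;H^2(M_2))$ have its trace in $Y$. For $z$ with zero trace, we extend the identity $\langle H_2z,\varphi\rangle+(N_2z,\varphi)=\langle z,H_2\varphi\rangle$ in the time variable of the coefficients. By \eqref{Bh},
$$\langle H_2^h(t-ih)z_h,\varphi\rangle+(N_2^h(t-ih)z_h,\varphi)=\langle z_h,H_2(t)\varphi\rangle+O(h).$$
Moreover $(\chi N_1u)^h(\cdot-ih)\to\chi N_1u$ in the sense of distributions. Hence any weak-$*$ limit $z$ of $z_h$ in $L^\infty(J;L^2(M_2))$ satisfies
$$\int\langle z,P_2\varphi\rangle dt=\int(N_1u,\varphi)dt.$$
By \eqref{weak}, $z$ is the restriction of an element of $\cS_2$, with $\|z\|\leq1$ and $N_2z=N_1u$ on $J\times\Gamma$.

By Theorem \ref{var}, an element of $\cS_2$ is determined by its Neumann trace on $J\times\Gamma$. So $u\mapsto z$ defines a linear contraction $W$. Exchanging the two systems shows that $W$ has a contractive inverse. Hence $W$ is unitary.
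\end{proof}

\subsection{Global uniqueness: proof of Theorem \ref{main}}\label{geo}

Define unitary operators $W(t):L^2(M_1)\to L^2(M_2)$ by $W(t)u(t)=(Wu)(t)$. Then $W(t)=U_2(t,t_0)W(t_0)U_1(t_0,t)$, so that, in the sense of distributions on $J\times M_2^\circ$,
\begin{equation}\label{int}
P_2\big(W(t)\varphi\big)=W(t)P_1\varphi,\qquad\varphi\in C_c^\infty(J\times M_1^\circ).
\end{equation}
We show that $W(t)$ is local by means of distance functions, as in the boundary control method \cite{BeK,KKL}. Let $d_j$ be the distance of $g_j(t)$. For type (B), we use that Gevrey classes are stable under composition, inversion of maps and solution of ordinary differential equations with parameters \cite{Ko}.

We say that $x_1\in M_1$ and $x_2\in M_2$ are \emph{paired} at time $t$ if $W(t)\,d_1(\cdot,x_1)\,W(t)^*=d_2(\cdot,x_2)$ as multiplication operators. This relation is closed. By the spectral theorem, it holds as soon as
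\begin{equation}\label{ds}
d_1(x_1,\supp\phi)=d_2(x_2,\supp W(t)\phi)\quad\text{for all }\phi\in L^2(M_1).
\end{equation}

Consider a family of diffeomorphisms $\Psi_t$ from an open set $\cU\subset M_1^\circ$ onto open subsets of $M_2^\circ$, for $t$ in an open subinterval of $J$. We call it \emph{regular} if it is independent of $t$ (type (A)), or of Gevrey class $s$ in $(t,x)$ (type (B)). We call it a \emph{link} if in addition $\Psi_t^*g_2(t)=g_1(t)$ and
\begin{equation}\label{link}
W(t)\phi=(\Theta(t)\phi)\circ\Psi_t^{-1},\qquad\phi\in L^2(\cU).
\end{equation}
Here $\Theta$ is smooth and nonvanishing, and it is locally of class $G^s$ in $t$ with values in continuous functions (type (A)), or of Gevrey class $s$ in $(t,x)$ (type (B)). The points $x\in\cU$ and $\Psi_t(x)$ are then \emph{linked} at time $t$. This notion is symmetric in the two systems. By \eqref{link}, a point is linked with at most one point at a given time.

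\medskip
\noindent\emph{Step 1. Each $y\in\Gamma$ is paired with itself, and linked points are paired.}

For $y\in\Gamma$, \eqref{ds} follows from Proposition \ref{unit} and Theorem \ref{var}, with $\gamma$ shrinking to $y$. Now let $x_1,x_2$ be linked at time $t_0$, and let $\omega_1\Subset\cU$ be a neighborhood of $x_1$. Choose a neighborhood $\omega_2$ of $x_2$ contained in $\Psi_t(\omega_1)$ for $t$ near $t_0$. Let $e\in C_c^\infty(\omega_2)$, of Gevrey class $s$ for type (B). Then $W(t)^*e=\Theta(t)^{-1}e\circ\Psi_t$ is a $G^s$ function of $t$ with values in $L^2(\omega_1)$. For $u\in\cS_1$ we have $\langle(Wu)(t),e\rangle=\langle u(t),W(t)^*e\rangle$, and hence
$$\ord\langle\chi Wu,e\rangle\geq\ord(\chi u|_{\omega_1}).$$
These $e$ are dense in $L^2(\omega_2)$. So Lemma \ref{order} and Theorem \ref{var} give
$$d_2(x_2,\supp(Wu)(t_0))\geq d_1(\omega_1,\supp u(t_0)).$$
We shrink $\omega_1$ and use symmetry to obtain \eqref{ds}.

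\medskip
\noindent\emph{Step 2. A criterion for being a link.}

At a fixed time, let $Z$ be the set of paired couples $(x_1,x_2)$, and define $r_j:M_j\to\R^Z$ by $r_j(x):=(d_j(x,x_j))_{(x_1,x_2)\in Z}$. By the Stone--Weierstrass theorem, $W(t)(F\circ r_1)W(t)^*=F\circ r_2$ for every continuous $F$ on the compact set $r_1(M_1)\cup r_2(M_2)$. In particular,
\begin{equation}\label{range}
r_1(M_1)=r_2(M_2).
\end{equation}
Suppose that a regular family satisfies, at each time $t$,
\begin{equation}\label{crit}
\big(r_1(x)=r_2(x'),\ \text{and}\ x\in\cU\text{ or }x'\in\Psi_t(\cU)\big)\ \Longrightarrow\ \big(x\in\cU\text{ and }x'=\Psi_t(x)\big).
\end{equation}
We claim that it is a link. Let $\varphi\in C_c(\cU)$. By \eqref{range} and \eqref{crit}, there is a function $F$ with $\varphi=F\circ r_1$ and $\varphi\circ\Psi_t^{-1}=F\circ r_2$. It is continuous, because $r_1$ is a quotient map onto its image. So $W(t)\varphi W(t)^*=\varphi\circ\Psi_t^{-1}$. Applying both sides to $W(t)1$, we get \eqref{link} with $\Theta(t):=(W(t)1)\circ\Psi_t$. Unitarity gives $|\Theta|^2\Psi_t^*\mu_2=\mu_1$.

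Let $\tilde P_2$ be the pull-back of $P_2$ by $(t,x)\mapsto(t,\Psi_t(x))$. By \eqref{int}, $\tilde P_2(\Theta\varphi)=\Theta P_1\varphi$ for all test functions $\varphi$. We compare the coefficients, which are distributions, of these two differential operators in $\varphi$. The second order terms give $\Psi_t^*g_2=g_1$. The first order terms, and then the terms of order zero, give
\begin{equation}\label{dth}
d_x\Theta=\Theta\,\varpi,\qquad\partial_t\Theta=\Theta\,\varpi_0.
\end{equation}
Here $2g_1^{-1}\varpi$ is the difference of the first order coefficients of $\tilde P_2$ and $P_1$, and $\varpi_0$ is a polynomial in $\varpi$, its first $x$-derivatives and the coefficients of the two operators. Hence $\Theta$ is smooth and has the required Gevrey regularity.

\medskip
\noindent\emph{Step 3. Existence and extension of links.}

Let $y$ lie in a compact part of $\Gamma$ and let $r>0$ be small. The point at distance $r$ on the inward normal geodesic from $y$ is the only $x\in M_j$ with $d_j(x,y)=d_j(x,\Gamma)=r$. So the map which is the identity in the boundary normal coordinates of $g_1(t)$ and $g_2(t)$ satisfies \eqref{crit}. It is regular, and it therefore provides links at all interior points close to any given point of $\Gamma$.

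Next, let $x_1,x_2$ be linked at time $t_0$ by $\Psi^0$. Assume that $\exp_{x_j}$ is a diffeomorphism from the ball of radius $2R$ into $M_j^\circ$, for $j=1,2$. For $t$ near $t_0$, define on $B(x_1,R)$
$$\Psi_t:=\exp^{g_2(t)}_{\Psi_t^0(x_1)}\circ\,d\Psi_t^0(x_1)\circ\big(\exp_{x_1}^{g_1(t)}\big)^{-1}.$$
This family is regular and agrees with $\Psi^0$ near $x_1$. In a normal ball with center $p$, for a unit vector $\xi$ and $0<\delta<r$, the point $\exp_p(r\xi)$ is the only one at distance $r$ from $p$ and at distance $r-\delta$ from $\exp_p(\delta\xi)$. Taking $\delta$ small and using Step 1, we obtain \eqref{crit}. So the link extends to $B(x_1,R)$.

\medskip
\noindent\emph{Step 4. All interior points are linked.}

Fix $t_0\in J$. The set of linked points of $M_1^\circ$ is open and nonempty. Let $x_1^m$ be linked with $x_2^m$, and suppose that $x_1^m\to x_1\in M_1^\circ$. If $\delta_m:=d_2(x_2^m,\partial M_2)$ does not tend to $0$, then Step 3 applies with a fixed $R$ along a subsequence, and $x_1$ is linked.

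Suppose that $\delta_m\to0$. Take $m$ large and write $\delta=\delta_m$. Let $\gamma_2:[0,\delta]\to M_2$ be the shortest geodesic from $x_2^m$ to $\partial M_2$. Let $\gamma_1$ be the geodesic from $x_1^m$ whose initial velocity corresponds to that of $\gamma_2$ under the link. It is minimizing and stays in $M_1^\circ$ on $[0,2\delta]$. By repeated use of Step 3, $\gamma_1(r)$ and $\gamma_2(r)$ are linked for $r<\delta$, hence paired for $r\leq\delta$. By \eqref{range} there is $x'\in M_2$ with $r_2(x')=r_1(\gamma_1(2\delta))$. Then
$$d_2(x',\gamma_2(\delta))=\delta,\qquad d_2(x',\gamma_2(0))=2\delta.$$
But at scale $\delta$, $M_2$ is asymptotically a Euclidean half-space, and $\gamma_2$ meets its boundary orthogonally. So the first equality implies $d_2(x',\gamma_2(0))\leq(\sqrt2+o(1))\delta$, a contradiction. By connectedness all points of $M_1^\circ$ are linked, and by symmetry so are all points of $M_2^\circ$.

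\medskip
\noindent\emph{Step 5. Conclusion.}

The links patch together into a regular family of isometries $\Psi_t:M_1^\circ\to M_2^\circ$, $t\in J$, and a function $\Theta$, such that \eqref{link} holds on $L^2(M_1)$. Each $\Psi_t$ extends to the metric completions and preserves the distance to the boundary. So it maps the level sets of this distance, and their normal geodesics, to the corresponding ones. Boundary normal coordinates then show that $\Psi$ is smooth up to $J\times\partial M_1$. The same holds for $\Theta$ by \eqref{dth}, and $P_2W=WP_1$ up to the boundary. By Step 3, $\Psi_t={\rm id}$ on $\Gamma$.

Let $u\in\cS_1$, and let $v\in C_c^\infty(J\times M_1)$ have its trace supported in $J\times\Gamma$. By Proposition \ref{unit} and \eqref{weak},
$$\int(N_1u,\Theta v)dt=\int(N_2Wu,Wv)dt=\int\langle Wu,P_2Wv\rangle dt=\int\langle u,P_1v\rangle dt=\int(N_1u,v)dt.$$
So $(\bar\Theta-1)N_1u=0$ on $J\times\Gamma$. For any $t_0\in J$ we may choose $u(t_0)\in\HH_2$ with nonvanishing normal derivative. Hence $\Theta=1$ on $J\times\Gamma$.

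Finally, an isometry from $M_1$ onto $M_2$ is determined by its restriction to $\Gamma$, and $\Theta$ is determined by \eqref{dth} and its values on $\Gamma$. So the pairs $(\Psi,\Theta)$ obtained for different intervals $J\Subset I$ agree on overlaps. This proves Theorem \ref{main}. \qed

\subsection{Proofs of Corollary \ref{cor} and Proposition \ref{sharp}}

\begin{proof}[Proof of Corollary \ref{cor}]
Here $\Psi$ is an isometry of $\overline\Omega$ which fixes $\Gamma$, so $\Psi={\rm id}$ and $|\Theta|=1$. Write $\Theta=e^{i\vartheta}$ locally. Then $P_2W=WP_1$ means that $\ba_2=\ba_1+\nabla\vartheta$ and $V_2=V_1-\vartheta'$, so the fields agree. Under the additional assumptions, $\vartheta(t,\cdot)$ is harmonic and can be chosen with zero Cauchy data on $\Gamma$. Hence the harmonic vector field $\ba_2-\ba_1$ vanishes near $\Gamma$, and then in all of $\Omega$. So $\Theta=1$.
\end{proof}

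\begin{proof}[Proof of Proposition \ref{sharp}]
Multiply $f$ by a $G_c^\sigma(\R)$ cutoff equal to $1$ on $I$, and let $u$ be the forward solution for $H=-\Delta$. Since $\partial_t$ commutes with the equation, \eqref{upm} and elliptic regularity give $u\in G^\sigma(I;C^m(\overline\Omega))$ for every $m$. If $u=0$ on $I\times\Omega$, we replace it by a stationary Dirichlet eigenstate. Choose nonzero real functions $\chi_0\in G_c^\sigma(I)$ and $\varphi\in C_c^\infty(\Omega)$ such that $u\neq0$ on $\supp\chi_0\times\supp\varphi$, and put
$$\ba:=\frac{\chi_0}{|u|^2}(\partial_2\varphi,-\partial_1\varphi,0,\dots,0),\qquad V:=-|\ba|^2-i\,\frac{2\ba\cdot\nabla u+(\nabla\cdot\ba)u}{u}.$$
Then $(i\nabla+\ba)^2u+Vu=-\Delta u$, and $\im V=-|u|^{-2}\nabla\cdot(|u|^2\ba)=0$. If $d\ba$ vanished, $\ba(t)$ would be a gradient $\nabla\vartheta$ in $\R^n$. This would give $\int|u|^2|\ba|^2=-\int\vartheta\,\nabla\cdot(|u|^2\ba)=0$, which is false where $\chi_0(t)\neq0$. The proof in the $C^\infty$ case is the same.
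\end{proof}

\end{document}
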